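\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oC}{\overline{\mathbb{C}}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Nikishin systems of infinitely many measures]{Asymptotics of multiple orthogonal polynomials for Nikishin systems of infinitely many measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider multiple orthogonal polynomials for a Nikishin system when the number of measures grows with the degree. We prove analogues of the theorems of Rakhmanov, M\'at\'e--Nevai--Totik, and Szeg\H{o}, valid along a set of non-increasing multi-indices of density one. The limits are expressed through the conformal map of a Riemann surface with infinitely many sheets, which is always parabolic. We also obtain a sharp bound for the effect of a perturbation of the generating measures. It holds for arbitrary measures and does not depend on the degree.
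\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\mu$ be a positive measure on $[-1,1]$, with orthonormal polynomials $p_n$, and let $\varphi(z)=z+\sqrt{z^2-1}$. Three theorems describe $p_n$ away from the interval. If $\mu'>0$ a.e., then $p_{n+1}/p_n\to\varphi$ (Rakhmanov \cite{Rak}). Under the same assumption, multiplying $\mu$ by a suitable function $\rho$ multiplies $p_n$, in the limit, by the Szeg\H{o} function of $\rho$ (M\'at\'e, Nevai, and Totik \cite{MNT}). Finally, if $\log\mu'$ is integrable with respect to the arcsine measure, then $p_n/\varphi^n$ converges (Szeg\H{o} \cite{Sze}).

Much work has gone into extending these theorems to the systems of $m$ measures introduced by Nikishin \cite{Nik}. Root asymptotics were found in \cite{GRS}, strong asymptotics in \cite{Apt} (see also \cite{GL}), and ratio asymptotics in \cite{ALR,LL1}. Relative asymptotics were obtained by L\'opez Garc\'ia and L\'opez Lagomasino, first for rational perturbations \cite{LL2} and then, when $m=2$, for perturbations of M\'at\'e--Nevai--Totik type \cite{LL3}. The last paper is our starting point. It asks what happens when $m>2$.

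In all these works $m$ is fixed, and the limit is identified by solving a finite system of equilibrium or boundary value problems. Nikishin's construction, however, can be continued indefinitely. For example, Lebesgue measure on two alternating intervals produces hyperlogarithms of every weight. Moreover, among the ways of distributing $N$ orthogonality conditions, those that use a bounded number of measures are exceptional.

Here we prove the three theorems when the number of measures tends to infinity with the degree. We know of no earlier result of this kind for general Nikishin systems. The difficulty is that no asymptotic information is available on the remote measures. Nothing uniform is assumed about them in the first two theorems, and the last ones may carry very few orthogonality conditions. One has to show that they cannot disturb the limit.

\subsection{Nikishin systems of infinitely many measures and multiple orthogonal polynomials}
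Let $\sigma_1,\sigma_2,\ldots$ be finite positive Borel measures on $\R$ with infinite compact supports. Let $\Delta_k=[a_k,b_k]$ be the convex hull of the support of $\sigma_k$. We assume that $\Delta_k\cap\Delta_{k+1}=\emptyset$ for all $k$, and put $\Delta_0=\emptyset$. Define
\[
s_{k,k}=\sigma_k,\qquad ds_{j,k}(x)=\int\frac{ds_{j+1,k}(t)}{x-t}\,d\sigma_j(x),\quad j<k .
\]
The measures $s_k=s_{1,k}$, $k\ge1$, form the Nikishin system generated by $(\sigma_k)$.

A \emph{partition} is a sequence $\n=(n_1,n_2,\ldots)$ of integers $n_1\ge n_2\ge\cdots\ge0$ with finite sum $|\n|$. We write $m(\n)$ for the number of its non-zero terms, and $N_k=N_{\n,k}=\sum_{j\ge k}n_j$. By \cite{GRS}, exactly one monic polynomial $Q_\n$ of degree $|\n|$ satisfies
\[
\int x^\nu Q_\n(x)\,ds_k(x)=0,\qquad 0\le\nu<n_k,\quad k\ge1 .
\]
Its functions of the second kind are
\[
\Psi_{\n,0}=Q_\n,\qquad \Psi_{\n,k}(z)=\int\frac{\Psi_{\n,k-1}(x)}{z-x}\,d\sigma_k(x),\quad k\ge1 .
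\]
A tilde marks the same objects for the system generated by $(\rho_k\sigma_k)$, where $\rho_k\ge0$.

We take limits along sequences $\Lambda$ of distinct partitions such that
\begin{equation}\label{Lambda}
n_1=o(|\n|),\qquad \n\in\Lambda .
\end{equation}
This includes $(n,\ldots,n,0,\ldots)$ whenever $m(\n)\to\infty$, however slowly or quickly. It also includes almost all partitions, because $n_1=O(\sqrt N\log N)$ for all but a vanishing proportion of the partitions of $N$ \cite{EL}.

Let $\RS$ be the Riemann surface with sheets $\oC\setminus(\Delta_k\cup\Delta_{k+1})$, $k\ge0$, in which sheets $k-1$ and $k$ are joined crosswise along $\Delta_k$. Their common boundary is a closed curve $\Gamma_k$, which we orient with sheet $k$ on its left. The point of sheet $k$ over $z$ is denoted by $z^{(k)}$. By Lemma \ref{type} below, for any choice of the intervals there is a unique conformal bijection
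\[
\zeta:\RS\to\oC\setminus\{0\},\qquad \zeta(z^{(0)})=z+O(1),\quad z\to\infty .
\]
The numbers $\zeta_l=\zeta(\infty^{(l)})$, $l\ge1$, are real and tend to $0$.

Let $\n^l$ be obtained from $\n$ by adding $1$ to $n_l$. Our first result is the analogue of Rakhmanov's theorem.

\begin{theorem}\label{ratio}
Suppose that $\sigma_k'>0$ a.e.\ on $\Delta_k$ for every $k$, and that $\Lambda$ satisfies \eqref{Lambda}. Then for every $k\ge0$,
\begin{equation}\label{ratio1}
\frac{\Psi_{\n^l,k}(z)}{\Psi_{\n,k}(z)}=\zeta(z^{(k)})-\zeta_l+o(1),\qquad \n\in\Lambda,
\end{equation}
uniformly on compact subsets of $\C\setminus(\Delta_k\cup\Delta_{k+1})$, and uniformly over all $l$ for which $\n^l$ is a partition. On the same sets,
\begin{equation}\label{root}
\lim_{\n\in\Lambda}|\Psi_{\n,k}(z)|^{1/|\n|}=|\zeta(z^{(k)})| .
\end{equation}
\end{theorem}

Thus the limit distribution of the zeros of $Q_\n$ does not depend on the shape of $\n$. Neither does the exponential rate of $\Psi_{\n,1}/Q_\n$, the error in the Hermite--Pad\'e approximation of the Cauchy transform of $s_1$.

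Let $\omega_k$ be the arcsine probability measure on $\Delta_k$.

\begin{definition}\label{defS}
If $\log\rho\in L^1(\omega_k)$, we lift $\rho$ to $\Gamma_k$ and set
\[
S_k(\rho;P)=\exp\left(\frac1{2\pi i}\oint_{\Gamma_k}\frac{\log\rho(t)\,d\zeta(t)}{\zeta(t)-\zeta(P)}\right),\qquad P\in\RS\setminus\Gamma_k .
\]
\end{definition}

For disjoint intervals $\Delta=[a,b]$ and $I=[c,d]$ put
\[
\eta(\Delta,I)=\frac14\log\frac{(c-a)(d-b)}{(c-b)(d-a)}>0,\qquad \theta(\Delta,I)=\tanh\eta(\Delta,I).
\]
Both are symmetric in the two intervals. The number $\theta$ is Birkhoff's contraction coefficient \cite{Bir} for the kernel $1/|x-y|$ on $\Delta\times I$. Write
\[
\eta_k=\eta(\Delta_k,\Delta_{k+1}),\qquad\theta_k=\tanh\eta_k,\qquad\Theta_k=\theta_1\cdots\theta_{k-1},\qquad \theta_0=\Theta_0=\Theta_1=1 .
\]
We use $\Var$ for total variation and $\osc$ for the difference between supremum and infimum. We call $\rho\ge0$ \emph{admissible} for $\sigma$ if $\rho\in L^1(\sigma)$ and $|q|\rho^{\pm1}\in L^\infty(\sigma)$ for some polynomial $q\not\equiv0$. This is the condition of \cite{MNT,LL3}.

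\begin{theorem}\label{relative}
Let $(\sigma_k)$ and $\Lambda$ be as in Theorem \ref{ratio}. Suppose that each $\rho_k$ is admissible for $\sigma_k$ and that, for some $k_0\ge2$,
\begin{equation}\label{tail}
\sum_{k\ge k_0}\Theta_k\,(1+\eta_{k-1}+\eta_k)\,\osc_{\Delta_k}\log\rho_k<\infty .
\end{equation}
Then for every $k\ge0$,
\[
\lim_{\n\in\Lambda}\frac{\wt\Psi_{\n,k}(z)}{\Psi_{\n,k}(z)}=\prod_{j=1}^\infty S_j(\rho_j;z^{(k)}).
\]
The limit and the product converge uniformly on compact subsets of $\oC\setminus(\Delta_k\cup\Delta_{k+1})$.
\end{theorem}

If the $\eta_k$ are bounded, \eqref{tail} allows the oscillations to grow geometrically.

For strong asymptotics we assume that, for some $\delta>0$,
\begin{equation}\label{sep}
\dist(\Delta_k,\Delta_{k+1})\ge\delta\max(|\Delta_k|,|\Delta_{k+1}|),\qquad k\ge1 .
\end{equation}
Sheet $k\ge1$ is conformally equivalent to an annulus $\kappa_k<|u|<1$, and \eqref{sep} implies that $\kappa:=\sup_k\kappa_k<1$. Let $\varpi_k$ be the density of the absolutely continuous part of $\sigma_k$ with respect to $\omega_k$. Put
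\[
L_k=-\int\log\frac{\varpi_k}{\sigma_k(\Delta_k)}\,d\omega_k\in[0,\infty],\qquad R_k(z)=\sqrt{(z-a_k)(z-b_k)},\qquad R_0\equiv1,
\]
with $R_k(z)\sim z$ at infinity. Let $\RS^m$ be the compact surface of genus zero built from $\Delta_1,\ldots,\Delta_m$ alone. Let $\zeta^{[m]}:\RS^m\to\oC$ be a conformal bijection with $\zeta^{[m]}(z^{(0)})=z+O(1)$.

\begin{theorem}\label{strong}
Assume \eqref{sep} and the Szeg\H{o} condition $\sum_k\kappa^kL_k<\infty$. Let $\Lambda$ be a sequence of partitions along which $m=m(\n)\to\infty$ and, for every $C>0$,
\begin{equation}\label{balanced}
\max\left\{\frac{n_{k-1}-n_k}{N_k}:\ 2\le k\le\min(m,C\log|\n|)\right\}\to0 .
\end{equation}
Then, uniformly on compact subsets of $\oC\setminus\Delta_1$,
\begin{equation}\label{strong1}
\lim_{\n\in\Lambda}\frac{Q_\n(z)}{\prod_{l=1}^m\bigl(\zeta^{[m]}(z^{(0)})-\zeta^{[m]}(\infty^{(l)})\bigr)^{n_l}}=\prod_{k=1}^\infty S_k\left(\frac{\varpi_k}{|R_{k-1}|};z^{(0)}\right).
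\end{equation}
If $n_1=o(|\n|/\log|\n|)$ and $|\n|\to\infty$, then the conditions on $\Lambda$ hold, and the denominator may be replaced by $\prod_l(\zeta(z^{(0)})-\zeta_l)^{n_l}$.
\end{theorem}

Condition \eqref{balanced} is also satisfied by all diagonal sequences with $m(\n)\to\infty$. The measures may have arbitrary singular parts.

The mechanism behind Theorem \ref{relative} is not asymptotic and requires no regularity of the measures. Its simplest form is the following.

\begin{theorem}\label{stability}
For every Nikishin system, every partition $\n$, and all positive $\rho_k$ with $\log\rho_k$ of bounded variation,
\[
\Var_{\overline\R\setminus\Delta_1}\log\frac{\wt Q_\n}{Q_\n}\le\sum_{k\ge1}\Theta_k\Var_{\Delta_k}\log\rho_k .
\]
For given intervals, none of the constants $\Theta_k$ can be decreased.
\end{theorem}

The passage from scalar limits to a boundary value problem follows \cite{Apt,ALR}. In \cite{GL,LL3} a contraction property is proved for the limiting problem. Here it is obtained for the polynomials themselves, at every degree (Lemma \ref{scalar}).

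Section \ref{aux} contains the lemmas. The four theorems are proved in Section \ref{proofs}, which ends with comments on finite systems and on the cases left open.

\section{Auxiliary results}\label{aux}

We usually omit the subscript $\n$. The following facts are proved in \cite{GRS} (see also \cite{ALR,LL1}) for finite systems. They apply here after truncating the system anywhere beyond $m(\n)$.

The function $\Psi_{k-1}$ has exactly $N_k$ zeros in $\C\setminus\Delta_{k-1}$, all simple and interior to $\Delta_k$. Let $Q_k$ be the monic polynomial with these zeros, so that $Q_1=Q_\n$, and let $Q_0=1$. Set
\[
A_k=\frac{\Psi_k}{Q_{k+1}},\qquad H_{k+1}=Q_kA_k,\qquad k\ge0,
\]
so that $A_0=H_1=1$. For $k\ge1$ the measure
\begin{equation}\label{mu}
d\mu_k=\frac{A_{k-1}\,d\sigma_k}{Q_{k+1}}=\frac{H_k\,d\sigma_k}{Q_{k-1}Q_{k+1}}
\end{equation}
has constant sign, $Q_k$ is its monic orthogonal polynomial of degree $N_k$, and
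\begin{equation}\label{AH}
A_k(z)=\int\frac{Q_k(x)\,d\mu_k(x)}{z-x},\qquad H_{k+1}(z)=\int\frac{Q_k^2(x)\,d\mu_k(x)}{z-x}.
\end{equation}
If $\n$ and $\n^l$ are partitions, the zeros of $Q_{\n,k}$ and $Q_{\n^l,k}$ interlace \cite[Lemma 3.2]{LL1}.

Thus level $k$ acts on level $k-1$ through $Q_k$, and on level $k+1$ through $A_k$. The first lemma shows that the two effects together are smaller than their cause.

\begin{lemma}\label{scalar}
Let $\mu$ be a finite measure of constant sign with infinite support in $\Delta=[a,b]$. Let $Q$ be its monic orthogonal polynomial of degree $N\ge0$, and $A(z)=\int Q\,d\mu/(z-x)$. Let $\wt Q,\wt A$ correspond to $e^v\mu$, where $v$ is a bounded real Borel function. Put
\[
\alpha=\log(\wt A/A),\qquad\beta=\log(\wt Q/Q).
\]
These functions are holomorphic in $\oC\setminus\Delta$ and real on $J=\overline\R\setminus\Delta$. For compact intervals $I,I'$ disjoint from $\Delta$,
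\begin{gather}
\frac{\Var_I\alpha}{\theta(\Delta,I)}+\frac{\Var_{I'}\beta}{\theta(\Delta,I')}\le\Var_\Delta v,\label{sa}\\
|\alpha(z)-\alpha(\infty)|,\ |\beta(z)|\le\frac{|\Delta|\osc v}{4\dist(z,\Delta)},\qquad|\alpha(\infty)|\le\sup|v|,\label{sb}\\
\Var_I\alpha,\ \Var_I\beta\le\eta(\Delta,I)\osc v .\label{sc}
\end{gather}
Inequality \eqref{sa} also holds for $I'=J$, with $\theta(\Delta,J)=1$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a probability measure. By the law of large numbers, there are finitely supported measures $\mu^{(i)}$ such that all moments of $\mu^{(i)}$ and $e^v\mu^{(i)}$ converge to those of $\mu$ and $e^v\mu$. Variation is lower semicontinuous. It therefore suffices to treat $\mu=\sum_{i=1}^M\lambda_i\delta_{t_i}$ with $M>N$.

Let $T(z)=\prod(z-t_i)$. Since $A(z)\sim\|Q\|^2z^{-N-1}$, we have $A=\|Q\|^2P/T$, with $P$ monic of degree $M-N-1$. Comparing residues gives $\lambda_iQ(t_i)=\|Q\|^2P(t_i)/T'(t_i)$. Hence
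\[
\sum_i\frac{t_i^\nu P(t_i)}{\lambda_iT'(t_i)^2}=\frac1{\|Q\|^2}\sum_i\frac{t_i^\nu Q(t_i)}{T'(t_i)}=0,\qquad0\le\nu\le M-N-2 .
\]
So $P$ is orthogonal with respect to the dual weights $1/(\lambda_iT'(t_i)^2)$, a known fact (cf.\ \cite{BS}). Multiplying $\mu$ by $e^v$ multiplies these weights by $e^{-v}$.

Consider the measures $e^{sv}\mu$, $0\le s\le1$, and denote $d/ds$ by a dot. It is enough to prove the estimates for $\dot\alpha$ and $\dot\beta$ and integrate in $s$. Since $\mu$ is arbitrary, we work at $s=0$. Both derivatives are linear in $v$.

\emph{Proof of \eqref{sa}.} By the Jordan decomposition we may assume that $v$ is non-decreasing. Let $x_j$ be the zeros of $Q$ and $y_j$ those of $P$. Differentiating $\int Q^2/(x-x_j)\,d\mu=0$ gives Markov's formula
\[
\dot x_j\int\frac{Q^2\,d\mu}{(x-x_j)^2}=\int\frac{v(x)-v(x_j)}{x-x_j}\,Q^2\,d\mu\ge0 .
\]
In the same way $\dot y_j\le0$. Therefore
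\[
-\dot\beta(z)=\sum_j\frac{\dot x_j}{z-x_j},\qquad\dot\alpha(z)=\dot\alpha(\infty)+\sum_j\frac{|\dot y_j|}{z-y_j}.
\]
All these fractions decrease as $z$ runs through $J$ from $b$ to $a$, so their variations add. In particular,
\[
\Var_J\dot\alpha+\Var_J\dot\beta=\osc_J(\dot\alpha-\dot\beta).
\]
Now differentiate
\[
\frac{A(z)}{Q(z)}=\int\left(\frac{Q(x)}{Q(z)}\right)^2\frac{d\mu(x)}{z-x}.
\]
The derivative of $Q(x)/Q(z)$ is a polynomial in $x$ of degree at most $N$ which vanishes at $x=z$. By orthogonality it contributes nothing. Thus, for real $z\notin\Delta$, the number $\dot\alpha(z)-\dot\beta(z)$ is the mean of $v$ with respect to $Q^2d\mu/|z-x|$. Consequently
\[
\Var_J\dot\alpha+\Var_J\dot\beta\le\osc v=\Var_\Delta v .
\]

It remains to check that $\Var_If\le\theta(\Delta,I)\Var_Jf$ for $f(z)=1/(z-t)$, $a<t<b$. A M\"obius transformation takes $J$ to $(0,\infty)$ and $I$ to $[1,\gamma]$, where $\gamma=e^{4\eta(\Delta,I)}$. It turns $f$ into an affine function of $p/(z+p)$ for some $p>0$. The ratio of the two variations is
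\[
\frac p{1+p}-\frac p{\gamma+p}\le\frac{\sqrt\gamma-1}{\sqrt\gamma+1}=\theta(\Delta,I).
\]

\emph{Proof of \eqref{sb}.} Let $p_j$ be the orthonormal polynomials and $\mathbf p=(p_0,\ldots,p_{N-1})^T$. We have $\dot Q=-\sum_{j<N}p_j\int(v-c)Qp_j\,d\mu$ for any constant $c$. Bessel's inequality gives
\[
|\dot\beta(z)|\le\frac{\osc v}2\,\frac{\|\mathbf p(z)\|}{|p_N(z)|}.
\]
The $N\times N$ Jacobi matrix $\mathbf J$ has its spectrum in $\Delta$, and the three-term recurrence gives $\|(z-\mathbf J)\mathbf p(z)\|\le\frac12|\Delta|\,|p_N(z)|$. This proves the bound for $\beta$. Applied to $P$, it gives the bound for $\alpha-\alpha(\infty)$. The bound for $\alpha(\infty)$ follows from the minimality of $\|Q\|$.

\emph{Proof of \eqref{sc}.} Fix $x_0\in I$ and put $y=1/(x_0-x)$. The polynomial $y^NQ(x_0-1/y)$ is orthogonal with respect to the image of $|x_0-x|^{2N-1}d\mu$. Applying \eqref{sb} to it and letting $y\to\infty$, we get
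\[
|\beta'(x_0)|\le\frac{(b-a)\osc v}{4(x_0-a)(x_0-b)}.
\]
Integrate over $I$. For $\alpha$, use $P$ in place of $Q$.
\end{proof}

\begin{lemma}\label{sum}
Let $r_k,l_k,f_k$ be non-negative numbers, with $r_0=0$ and $l_k=0$ for large $k$. Suppose that
\begin{equation}\label{chain}
\frac{r_k}{\theta_k}+\frac{l_k}{\theta_{k-1}}\le r_{k-1}+l_{k+1}+f_k,\qquad k\ge1 .
\end{equation}
Then $l_1\le\sum_k\Theta_kf_k$, and $r_j+l_{j+1}\le C\sum_k\Theta_kf_k$, where $C$ depends only on $j$ and the intervals. If $f_k=0$ for all $k>j$, then $l_{j+1}\le r_j$.
\end{lemma}

\begin{proof}
Multiply \eqref{chain} by $\Theta_k$, sum over $j<k\le K$, and let $K\to\infty$. The terms containing $l_k$ telescope, and we obtain
\[
\Theta_jl_{j+1}+\sum_{k>j}\Theta_k(\theta_k^{-1}-\theta_k)\,r_k\le\Theta_{j+1}r_j+\sum_{k>j}\Theta_kf_k,\qquad j\ge0 .
\]
The case $j=0$ bounds $l_1$ and every $r_k$. The other cases bound $l_{j+1}$.
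\end{proof}

We turn to the surface. It carries the anticonformal involution $P\mapsto\overline P$ which takes $z^{(k)}$ to $\bar z^{(k)}$. For the type of some related surfaces, see \cite{Mac}.

\begin{lemma}\label{type}
The surface $\RS$ is conformally equivalent to $\C$. Hence $\zeta$ exists, is unique, and satisfies $\zeta(\overline P)=\overline{\zeta(P)}$. The curves $\zeta(\Gamma_k)$ shrink to $0$.
\end{lemma}

\begin{proof}
Sheets $0,\ldots,k-1$ form a topological disk bounded by $\Gamma_k$. So $\RS$ is simply connected and not compact. Suppose that $\xi$ maps $\RS$ conformally onto the unit disk, normalized by $\xi(z^{(0)})\sim c/z$, $c>0$. By uniqueness, $\xi(\overline P)=\overline{\xi(P)}$. Then $h=\operatorname{Im}\xi$ is bounded, harmonic and odd, and it vanishes at the real points of each open sheet. Let $M_k=\max_{\Gamma_k}|h|$ and $M_0=0$.

Fix $k\ge1$. Let $g(z)$ equal $h(z^{(k-1)})$ in the upper half-plane and $h(z^{(k)})$ in the lower one. This function is harmonic across $(a_k,b_k)$. On $\R\setminus\Delta_k$, its boundary values from above are bounded by $M_{k-1}$, and those from below by $M_{k+1}$. The maximum principle for $g(z)+g(\bar z)$ gives $2|g|\le M_{k-1}+M_{k+1}$ on $\Delta_k$. Since $h$ is odd, this means that
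\[
2M_k\le M_{k-1}+M_{k+1}.
\]
A bounded, convex, non-negative sequence starting at $0$ vanishes. So $h\equiv0$, which is impossible. The uniformization theorem gives the first assertion, and the others follow from it.
\end{proof}

Let $c_k=|\Delta_k|/4$, and let $\varphi_k(z)\sim z/c_k$ map $\oC\setminus\Delta_k$ conformally onto the exterior of the unit disk. For $\log\rho\in L^1(\omega_k)$ let
\[
\G_k(\rho;z)=\exp\left(\frac{R_k(z)}2\int\frac{\log\rho(x)}{x-z}\,d\omega_k(x)\right)
\]
be the Szeg\H{o} function. Its boundary values satisfy $\G_{k,+}\G_{k,-}=|\G_{k,\pm}|^2=1/\rho$ a.e.\ on $\Delta_k$.

Let $\widehat\G_k(\rho)$ equal $\G_k(\rho)$ on sheet $k-1$ and $1/\G_k(\rho)$ on sheet $k$. We say that $F$ \emph{has jump $\rho$ on $\Gamma_k$} if $F/\widehat\G_k(\rho)$ extends holomorphically and without zeros across $\Gamma_k$.

The function $U_k$, equal to $\varphi_k$ on sheet $k-1$ and $1/\varphi_k$ on sheet $k$, is a conformal coordinate near $\Gamma_k$ which maps $\Gamma_k$ onto the unit circle. By the Schwarz formula,
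\[
\log\widehat\G_k(\rho;P)=\frac1{2\pi i}\oint_{\Gamma_k}\frac{\log\rho(t)\,dU_k(t)}{U_k(t)-U_k(P)}-\frac12\int\log\rho\,d\omega_k .
\]
This kernel differs from the one in Definition \ref{defS} by a kernel which is holomorphic near $\Gamma_k\times\Gamma_k$. Hence $S_k(\rho)$ has jump $\rho$ on $\Gamma_k$. Also $S_k(\rho;\infty^{(0)})=1$, and on sheet $0$ the function $S_k(\rho)$ does not change if $\rho$ is multiplied by a constant. The same statements hold for $S_k^{[m]}(\rho)$, defined on $\RS^m$ by means of $\zeta^{[m]}$.

\begin{lemma}\label{glue}
Let $m\le\infty$ and $X_0=1$, and let $X_{m+1}=1$ if $m<\infty$. Suppose that, for integers $d_k$ and functions $\rho_k$ with $\log\rho_k\in L^1(\omega_k)$,
\begin{equation}\label{bvp}
X_k=(c_k\varphi_k)^{d_k}\frac{\G_k(W_k)}{\G_k(W_k;\infty)},\qquad W_k=\frac{\rho_k}{|X_{k-1}X_{k+1}|},\qquad1\le k\le m .
\end{equation}
Let $\epsilon_k$ be the sign of $X_{k-1}X_{k+1}$ on $\Delta_k$, and put
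\begin{equation}\label{F}
C_0=1,\qquad C_k=\frac{\epsilon_k\,c_k^{2d_k}\,C_{k-1}}{\G_k(W_k;\infty)^2},\qquad F(z^{(k)})=C_k\frac{X_{k+1}(z)}{X_k(z)}.
\end{equation}
Then $F$, defined on $\RS^m$ (on $\RS$ if $m=\infty$), has jump $\rho_k$ on each $\Gamma_k$. It has no zeros or poles at finite points of the sheets, and $F(z^{(k)})\sim C_kz^{d_{k+1}-d_k}$ at infinity, where $d_0=d_{m+1}=0$.
\end{lemma}

\begin{proof}
Only the jump needs proof. The function $Z=X_k/\G_k(\rho_k)$ is continuous and non-zero up to both sides of $\Delta_k$, and $Z_+Z_-=C_k/(C_{k-1}X_{k-1}X_{k+1})$. The quotient $F/\widehat\G_k(\rho_k)$ equals $C_{k-1}Z/X_{k-1}$ on sheet $k-1$ and $C_kX_{k+1}/Z$ on sheet $k$. These agree on $\Gamma_k$, and Morera's theorem applies.
\end{proof}

The next lemma collects the known results on varying measures that we use. Part (i) is contained in \cite[Theorem 6]{CL}. Part (ii) follows from \cite[Theorem 2]{BCL}, and is stated in this form in \cite[Section 2]{LL3}. For (iii) see \cite{Sta} or \cite[Section 2]{DY}.

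\begin{lemma}\label{known}
Let $\sigma_k'>0$ a.e.\ on $\Delta_k$, and let $\rho$ be admissible for $\sigma_k$. Let $w_N$ be real polynomials of degree at most $2N$ whose zeros stay at a fixed positive distance from $\Delta_k$. Let $h_N\to h$ uniformly on $\Delta_k$, all these functions being positive and continuous. Denote by $p_{N,j}$ and $\wt p_{N,j}$ the orthonormal polynomials of degree $j$ for $\sigma_k/|w_N|$ and $\rho h_N\sigma_k/|w_N|$. Then for each integer $d$, locally uniformly off $\Delta_k$ as $N\to\infty$:
\begin{itemize}
\item[(i)] $p_{N,N+d+1}/p_{N,N+d}\to\varphi_k$;
\item[(ii)] $\wt p_{N,N+d}/p_{N,N+d}\to\G_k(\rho h)$;
\item[(iii)] if $L_k<\infty$, then $p_{N,N}/\bigl(\varphi_k^N\,\G_k(\varpi_k/|w_N|)\bigr)\to1/\sqrt2$.
\end{itemize}
\end{lemma}

For $k\ge2$ the denominator in \eqref{mu} has degree $2N_k+n_{k-1}-n_k$, and the excess over $2N_k$ may be unbounded. We remove it by approximating the weight, in the spirit of \cite{Tot}.

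\begin{lemma}\label{reduce}
For each $\delta>0$ there are $\varepsilon,\delta',C>0$ and $0<q<1$ with the following property. Let $N\ge1$, and let $w$ be a real polynomial of degree at most $(2+\varepsilon)N$ whose zeros are at distance at least $\delta|\Delta|$ from an interval $\Delta$. Then there is a real polynomial $w^*$ of degree at most $2N$, with zeros at distance at least $\delta'|\Delta|$ from $\Delta$, such that $|\log(w^*/w)|\le Cq^N$ on $\Delta$.
\end{lemma}

\begin{proof}
Assume that $\Delta=[-1,1]$ and $D=\deg w>2N$. All constants below depend only on $\delta$. With $x=(u+1/u)/2$ we have, up to a constant factor,
\begin{equation}\label{factor}
w(x)=b(u)\,b(1/u),\qquad b(u)=\prod_{j=1}^D(1-u_ju),\qquad|u_j|\le r_0<1,
\end{equation}
where $b$ has real coefficients. Put
\[
B(u)=u^{2N}\frac{b(1/u)}{b(u)}=u^{2N-D}\prod_j\frac{u-u_j}{1-\bar u_ju}.
\]
Fix $r\in(r_0,1)$. By the maximum principle, each Blaschke factor has modulus between $|u|^{\gamma_2}$ and $|u|^{\gamma_1}$ in the annulus $r\le|u|\le1$, for some $\gamma_1,\gamma_2>0$. With $\varepsilon=\min(\gamma_1,1)$ we get
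\[
|u|^{3\gamma_2N}\le|B(u)|\le|u|^{\gamma_1N},\qquad r\le|u|\le1 .
\]

Let $\tau=r^{\gamma_1N/2}$. The function $B-\tau$ has winding number $2N$ on $|u|=1$. On $|u|=r$ we have $|B|\le\tau^2$, so there the winding number is $0$. Thus $B-\tau$ has $2N$ zeros $u_j^*$ in the annulus. They are symmetric about $\R$ and satisfy $|u_j^*|\le r^{\gamma_1/(6\gamma_2)}$. Define $b^*$, $w^*$ and $B^*$ from these points as above, and let $\chi=\log(b^*/b)=\sum_{j\ge1}\chi_ju^j$.

The function $E=\log(B^*/(B-\tau))$ is single-valued and holomorphic in the annulus. On $|u|=r$ it equals $\log(-B^*/\tau)+O(\tau)$, and the first term is holomorphic in $|u|\le r$. So the Laurent coefficients of $E$ of negative order are $O(\tau)$. On $|u|=1$,
\[
E=\chi(1/u)-\chi(u)+\mathrm{const}+O(\tau).
\]
Hence $\chi_j=O(\tau)$, uniformly in $j$. By the definition of $\chi$, also $|\chi_j|\le5Nr_1^j$ for some $r_1<1$. Taking geometric means gives $\sum|\chi_j|=O(\sqrt{N\tau})$. Since $\log(w^*/w)=\chi(u)+\chi(1/u)$, the lemma follows.
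\end{proof}

When $L_k<\infty$, we define the error $e_k=e_{\n,k}$ in Szeg\H{o}'s formula at level $k$ by
\begin{equation}\label{ek}
Q_k=\exp(e_k)\,(c_k\varphi_k)^{N_k}\frac{\G_k(V_k)}{\G_k(V_k;\infty)},\qquad V_k=\frac{\varpi_k|H_k|}{|Q_{k-1}Q_{k+1}|},\qquad e_k(\infty)=0 .
\end{equation}
It is holomorphic in $\oC\setminus\Delta_k$ and real on $\R\setminus\Delta_k$.

\begin{lemma}\label{level}
Let $(\sigma_k)$ and $\Lambda$ be as in Theorem \ref{ratio}. Fix $k\ge1$ and an integer $d$. Let $\rho$ be admissible for $\sigma_k$, and let $g_\n$ be real continuous functions converging uniformly on $\Delta_k$ to a function $g$ without zeros. Let $Q^\circ$ be the monic orthogonal polynomial of degree $N_k+d$ for $\rho g_\n\mu_k$, and let $A^\circ$ be its function of the second kind. Then, locally uniformly off $\Delta_k$,
\[
\frac{Q^\circ}{Q_k}\to(c_k\varphi_k)^d\frac{\G_k(\rho|g|)}{\G_k(\rho|g|;\infty)},\qquad
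\frac{Q^\circ A^\circ}{Q_kA_k}\to\frac{c_k^{2d}\sgn g}{\G_k(\rho|g|;\infty)^2},\qquad
\frac{H_{k+1}}{\int Q_k^2\,d\mu_k}\to\frac1{R_k}.
\]
If $L_k<\infty$, then also $e_k\to0$.
\end{lemma}

\begin{proof}
By \eqref{Lambda}, $N_k\sim|\n|$, so Lemma \ref{reduce} applies to $Q_{k-1}Q_{k+1}$ for large $|\n|$. For $k\ge2$, the function $H_k$ is a constant multiple of the Cauchy transform of a probability measure on $\Delta_{k-1}$. Hence $\mu_k$ is a constant multiple of $h_\n\sigma_k/|w_\n^*|$, where $\deg w^*_\n\le2N_k$ and the functions $\log h_\n$ form a precompact family in $C(\Delta_k)$.

It suffices to argue along subsequences on which $h_\n$ converges and $N_k$ is strictly increasing. Lemma \ref{known} then applies. Parts (i) and (ii) give the first limit. Evaluated at infinity, they show that the ratio of the squared norms of $Q^\circ$ and $Q_k$ tends to $c_k^{2d}/\G_k(\rho|g|;\infty)^2$.

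They also show, for both measures, that the recurrence coefficients of index $N_k+j$ tend to the limiting coefficients of $\omega_k$, for each fixed $j$. Computing moments, we see that $Q_k^2\mu_k$ and $(Q^\circ)^2\rho g_\n\mu_k$, normalized to have mass one, converge weakly to $\omega_k$. With \eqref{AH} this gives the second and third limits. The last assertion follows from (ii) and (iii).
\end{proof}

\begin{lemma}\label{limits}
Let $(\sigma_k)$ and $\Lambda$ be as in Theorem \ref{ratio}, and let each $\rho_k$ be admissible for $\sigma_k$. Let tildes refer to the system $(\rho_k\sigma_k)$ and to partitions $\wt\n$ such that, for each $k$, eventually $\wt N_k-N_k=d_k$. Suppose that for each $k$ the ratio $\wt Q_k/Q_k$ converges locally uniformly in $\C\setminus\Delta_k$ to a function $X_k$ without zeros. Then the $X_k$ satisfy \eqref{bvp} with $m=\infty$ and, in the notation \eqref{F},
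\[
\wt A_k/A_k\to C_k/X_k,\qquad\wt\Psi_k(z)/\Psi_k(z)\to F(z^{(k)}).
\]
\end{lemma}

\begin{proof}
The first limit is trivial for $k=0$. Assume it for $k-1$. By \eqref{mu}, $\wt\mu_k=\rho_kg_\n\mu_k$, where $g_\n\to C_{k-1}/(X_{k-1}X_{k+1})$ uniformly on $\Delta_k$. Lemma \ref{level} gives \eqref{bvp} and the first limit for $k$. The second limit follows from $\Psi_k=A_kQ_{k+1}$.
\end{proof}

The last lemma gives bounds on $e_k$ which are uniform in $k$.

\begin{lemma}\label{uniform}
Assume \eqref{sep}. There are $\varepsilon,C>0$, depending only on $\delta$, such that on the set $\dist(z,\Delta_k)\ge\delta|\Delta_k|$:
\begin{itemize}
\item[(i)] $|e_k|\le C(1+L_k+|\n|)$ for all $k$ and $\n$;
\item[(ii)] $|e_k|\le C(1+L_k)$ if $2\le k\le m(\n)$ and $n_{k-1}-n_k\le\varepsilon N_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $\Delta_k=[-1,1]$. By \eqref{sep} and \eqref{AH}, and since $\log^+t\le t$,
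\begin{equation}\label{simple}
\osc_{\Delta_k}\log|H_k|\le C,\qquad\osc_{\Delta_k}\log|Q_{k\pm1}|\le C|\n|,\qquad\left\|\log\frac{\varpi_k}{\sigma_k(\Delta_k)}\right\|_{L^1(\omega_k)}\le L_k+2 .
\end{equation}
Also $|\log(Q_k/(c_k\varphi_k)^{N_k})|\le CN_k$ on the given set. This proves (i).

In case (ii), write $N=N_k$. By Lemma \ref{reduce}, $\mu_k$ is a constant multiple of $\sigma/w$, with $w$ of the form \eqref{factor} and $D\le2N$. Here $\sigma$ is a probability measure whose quantity $L$, defined like $L_k$, is at most $L_k+C$.

Let $u=1/\varphi_k(z)$. The expression $u^{-N}b(u)+u^Nb(1/u)$ is a polynomial in $z$ of degree $N$ with leading coefficient at least $2^N(1-r_0)$. Its square is at most $4w$ on $[-1,1]$. By the minimality of $Q_k$,
\[
\int(2^NQ_k)^2\,\frac{d\sigma}w\le\frac4{(1-r_0)^2}.
\]
Let $\mathcal D(u)$ be the outer function with $|\mathcal D|^2=d\sigma/d\omega_k$ on the circle and $\mathcal D(0)=e^{-L/2}$. By \eqref{ek},
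\[
\exp(e_k-L/2)=(2u)^NQ_k\,\mathcal D/b,
\]
and we have just shown that this function has norm at most $C$ in $H^2$. So $\operatorname{Re}e_k\le L/2+C$ on any fixed smaller disk. Since $e_k$ vanishes at $u=0$, the Borel--Carath\'eodory inequality gives (ii).
\end{proof}

\section{Proofs of the theorems}\label{proofs}

When two systems are compared at the same partition, we write
\[
\alpha_k=\log\frac{\wt A_k}{A_k},\qquad\beta_k=\log\frac{\wt Q_k}{Q_k},\qquad r_k=\Var_{\Delta_{k+1}}\alpha_k,\qquad l_{k+1}=\Var_{\Delta_k}\beta_{k+1}.
\]
Then $\alpha_0=0$, and $\beta_k=0$ for $k>m(\n)$. By \eqref{mu} and induction, $\mu_k$ and $\wt\mu_k$ have the same sign, and
\begin{equation}\label{vk}
\wt\mu_k=e^{v_k}\rho_k\mu_k,\qquad v_k=\alpha_{k-1}-\beta_{k+1},\qquad\Var_{\Delta_k}v_k\le r_{k-1}+l_{k+1}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{stability}}]
Put $l_1=\Var_{\overline\R\setminus\Delta_1}\beta_1$. By \eqref{sa} and \eqref{vk}, inequality \eqref{chain} holds with $f_k=\Var_{\Delta_k}\log\rho_k$. Lemma \ref{sum} gives the estimate.

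For sharpness we use the integral formula of \cite[Sections 3.1 and 4.4]{Kui}, which extends from weights to measures by weak continuity. It says that $Q_\n(z)$ is the expectation of $\prod_i(z-x_{1,i})$, when the points $x_{j,i}$, $1\le i\le N_j$, have law proportional to
\[
\prod_j\frac{\prod_{i<i'}(x_{j,i}-x_{j,i'})^2}{\prod_{i,i'}|x_{j,i}-x_{j+1,i'}|}\ \prod_{j,i}d\sigma_j(x_{j,i}).
\]
Fix $k$ and let $\n$ consist of $k$ ones. For $j\le k$, let $\sigma_j$ consist of $N_j-1$ interior atoms of mass $T$, atoms at $a_j$ and $b_j$, and a multiple of Lebesgue measure on $\Delta_j$. Let this multiple tend to $0$, and then let $T\to\infty$.

In the limit all interior atoms are occupied. The remaining point $x_j$ of level $j$ is $a_j$ or $b_j$, and we write $\xi_j=-1$ or $\xi_j=1$ accordingly. Now $-\log|x_j-x_{j+1}|$ equals $-\eta_j\xi_j\xi_{j+1}$ plus terms depending on a single variable. We choose the masses at the endpoints so that all single-variable terms cancel. The law of $(\xi_j)$ is then proportional to $\exp(-\sum\eta_j\xi_j\xi_{j+1})$.

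Let $\log\rho_k$ be affine, with values $\pm t$ at the endpoints, and let $\rho_j=1$ for $j\ne k$. This changes the mean of $\xi_1$ from $0$ to $\pm\Theta_k\tanh t$. So the variation of $\log(\wt Q_\n/Q_\n)$ on $\overline\R\setminus\Delta_1$ is, in the limit, at least $2\operatorname{artanh}(\Theta_k\tanh t)$, while $\Var\log\rho_k=2t$. Let $t\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ratio}}]
Let $l=l(\n)$ be such that $\n^l$ is a partition. It suffices to show that every subsequence has a further subsequence along which \eqref{ratio1} holds. So we may assume that $l$ is constant or tends to infinity. In the second case we write $l=\infty$ and $\zeta_\infty=0$. Put $d_k=1$ for $1\le k\le l$, and $d_k=0$ for $k>l$.

By interlacing, the argument of $Q_{\n^l,k}/Q_{\n,k}$ in the upper half-plane is an alternating sum of a monotone sequence of angles in $(0,\pi)$. Its modulus is therefore at most $\pi$. It follows that the functions
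\[
\log\frac{Q_{\n^l,k}(z)}{(z-a_k)^{d_k}Q_{\n,k}(z)},
\]
which vanish at infinity, form a locally bounded family in $\oC\setminus\Delta_k$. After a diagonal selection, Lemma \ref{limits} applies with $\wt\n=\n^l$ and all $\rho_k=1$.

By Lemma \ref{glue}, the limit $F$ is meromorphic on $\RS$. It has a simple pole at $\infty^{(0)}$, a simple zero at $\infty^{(l)}$ if $l<\infty$, and no other zeros or poles. Hence
\[
F=e^f(\zeta-\zeta_l),
\]
where $f$ is holomorphic on $\RS$, $f(\infty^{(0)})=0$, and $f(\overline P)=\overline{f(P)}$.

On the upper half of sheet $k$, the argument of $F=C_kX_{k+1}/X_k$ varies by at most $4\pi$. The argument of $\zeta-\zeta_l$ varies by at most $\pi$, because $\zeta$ is real only at the fixed points of the involution. Since $f(\infty^{(k)})$ is real, $|\operatorname{Im}f|\le5\pi$ on this half-sheet. By symmetry and continuity the bound holds on all of $\RS$. Lemma \ref{type} and Liouville's theorem give $f\equiv0$, which proves \eqref{ratio1}.

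To obtain \eqref{root}, note that the least $L^2(\sigma_k)$ norm of a monic polynomial of degree $N$ is $e^{O(N+1)}$. By \eqref{mu}, \eqref{AH} and induction on $k$, we get $\log|\Psi_{\n,k}|=O(|\n|+1)$ on compact sets, for all partitions. Given $\n\in\Lambda$ and $0<t<1$, lower the last non-zero component by one, repeatedly, until the sum is $\lfloor t|\n|\rfloor$. The intermediate partitions satisfy \eqref{Lambda} uniformly, and each step has $l\ge\lfloor t|\n|\rfloor/n_1\to\infty$. So \eqref{ratio1} gives
\[
\frac1{|\n|}\log|\Psi_{\n,k}(z)|=(1-t)\log|\zeta(z^{(k)})|+O(t)+o(1).
\]
Let $t\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{relative}}]
In this proof we put $l_1=0$.

\emph{Step 1: one perturbed measure.} Suppose that $\rho_k=1$ for $k\ne j$. By \eqref{sa} and \eqref{vk}, inequality \eqref{chain} holds with $f_k=0$ for $k\ne j$. At level $j$ we pass from $\mu_j$ to $\wt\mu_j$ in two stages:
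\begin{equation}\label{stages}
\mu_j\longrightarrow\rho_j\mu_j\longrightarrow e^{v_j}\rho_j\mu_j .
\end{equation}
By Lemma \ref{level}, the contributions of the first stage to $\alpha_j$ and $\beta_j$ converge locally uniformly off $\Delta_j$. Lemma \ref{scalar} applies to the second stage. So \eqref{chain} holds for $k=j$, with $f_j$ bounded along $\Lambda$.

By Lemma \ref{sum}, $r_k$ and $l_k$ are bounded along $\Lambda$ for each $k$. By \eqref{vk} and \eqref{sb}, each $\beta_k$ is locally bounded in $\oC\setminus\Delta_k$. Take any subsequence along which all the $\beta_k$ converge. Lemmas \ref{limits} and \ref{glue}, with all $d_k=0$, give a limit $F$ such that $F/S_j(\rho_j)$ is holomorphic and without zeros on $\RS$, and equals $1$ at $\infty^{(0)}$. We must control its growth on the remote sheets.

Let $k>j$. Lemma \ref{sum} gives $l_{k+1}\le r_k$. Apply \eqref{sa} at level $k$ once more, now with $I=I'=\Delta_{k+1}$:
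\[
r_k+\Var_{\Delta_{k+1}}\beta_k\le r_{k-1}+l_{k+1}\le r_{k-1}+r_k .
\]
By Lemma \ref{limits}, $\alpha_k+\beta_k$ tends to a constant in a complex neighborhood of $\Delta_{k+1}$. Hence $r_k$ and $\Var_{\Delta_{k+1}}\beta_k$ have the same limit $\bar r_k$, and the last inequality gives $\bar r_k\le\bar r_{k-1}$. In \eqref{bvp} we therefore have
\[
\osc_{\Delta_k}\log W_k=\lim\osc_{\Delta_k}v_k\le2\bar r_j,\qquad k>j .
\]
By the maximum principle, $\bigl|\log|X_k|\bigr|\le\bar r_j$ everywhere. So the oscillation of $\log|F|$ on $\Gamma_k$ is at most $4\bar r_j$.

As a function of $\zeta$, $S_j(\rho_j)$ is holomorphic and non-zero at $0$. Thus the harmonic function $\log|F/S_j(\rho_j)|$ has uniformly bounded oscillation on the curves $\Gamma_k$, $k>j$. These curves bound disks which exhaust $\RS$, so the function is bounded on $\RS$. By Lemma \ref{type} it is constant. Hence $F=S_j(\rho_j)$ for every such subsequence, and the theorem holds in this case. Convergence near infinity follows from the maximum principle.

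\emph{Step 2: finitely many perturbed measures.} The measure $\rho_j\sigma_j$ again has a positive density a.e.\ on $\Delta_j$. So we may perturb the measures one at a time and multiply the limits.

\emph{Step 3: the tail.} Let $\Psi^K_{\n,k}$ correspond to the system in which only $\sigma_1,\ldots,\sigma_K$ are perturbed. Compare the systems for $K$ and $K'$, where $k_0\le K<K'\le\infty$.

Inequality \eqref{chain} holds with $f_j=0$ for $j\le K$. For $j>K$ use \eqref{stages}, with \eqref{sc} for the first stage and \eqref{sa} for the second. Since $\eta/\tanh\eta\le1+\eta$, we may take
\[
f_j=(2+\eta_{j-1}+\eta_j)\osc_{\Delta_j}\log\rho_j .
\]
By \eqref{tail}, $t_K:=\sum_{j>K}\Theta_jf_j\to0$ as $K\to\infty$.

For each fixed $k$, Lemma \ref{sum} gives $r_k+l_{k+1}=O(t_K)$, uniformly in $\n$ and $K'$. For $K\ge k$, \eqref{vk} and \eqref{sb} then give $\beta_k=O(t_K)$ on compact subsets of $\oC\setminus\Delta_k$. Starting from $\alpha_0=0$, they give by induction $\sup|v_k|=O(t_K)$ and $\alpha_k=O(t_K)$. Therefore, for fixed $k$ and large $K$,
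\[
\log\frac{\Psi^{K'}_{\n,k}}{\Psi^K_{\n,k}}=\alpha_k+\beta_{k+1}=O(t_K)
\]
on compact subsets of $\oC\setminus(\Delta_k\cup\Delta_{k+1})$, uniformly in $\n$ and $K'$. For $K'<\infty$, passing to the limit along $\Lambda$ shows that the infinite product converges. The case $K'=\infty$, together with Step 2, completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
For fixed $k$ we have $n_k\le|\n|/k$, and $n_1-n_k=o(|\n|)$ by \eqref{balanced}. So \eqref{Lambda} holds. Also $\sigma_k'>0$ a.e., because $L_k<\infty$.

\emph{Step 1: an exact formula.} Put $X_k=Q_k\exp(-e_k)$ for $1\le k\le m$, and set $e_0=e_{m+1}=0$. By \eqref{ek}, these functions satisfy \eqref{bvp} with $d_k=N_k$ and with $\rho_k$ replaced by
\[
\tau_k=\varpi_k\,|H_k|\exp(-e_{k-1}-e_{k+1}).
\]
The function $F$ of Lemma \ref{glue} has jumps $\tau_k$, a pole of order $|\n|$ at $\infty^{(0)}$, and a zero of order $n_l$ at $\infty^{(l)}$. Since $\RS^m$ is compact and $F(z^{(0)})=X_1(z)\sim z^{|\n|}$, these data determine $F$. We obtain
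\begin{equation}\label{exact}
\frac{Q_\n(z)}{\prod_l\bigl(\zeta^{[m]}(z^{(0)})-\zeta^{[m]}(\infty^{(l)})\bigr)^{n_l}}=\exp(e_1(z))\prod_{k=1}^mS_k^{[m]}(\tau_k;z^{(0)}).
\end{equation}

\emph{Step 2: each factor converges.} The function $\zeta^{[m]}\circ\zeta^{-1}$ is univalent outside $\zeta(\Gamma_m)$ and has the form $t+O(1)$ at infinity. These curves shrink to $0$. By the area theorem, $\zeta^{[m]}\to\zeta$ locally uniformly on $\RS$, for a suitable choice of the irrelevant additive constants.

By Lemma \ref{level}, for fixed $k$ we have $e_k\to0$, and a constant multiple of $|H_k|$ tends to $1/|R_{k-1}|$ uniformly on $\Delta_k$. So the $k$th factor of the product in \eqref{exact} tends to the $k$th factor in \eqref{strong1}.

\emph{Step 3: the remote factors are small.} The curve $\zeta^{[m]}(\Gamma_1)$ has logarithmic capacity $c_1$. By Gr\"otzsch's inequality, the capacity of $\zeta^{[m]}(\Gamma_{k+1})$ is at most $\kappa_k$ times that of $\zeta^{[m]}(\Gamma_k)$. Hence $\zeta^{[m]}(\Gamma_k)$ has diameter at most $4c_1\kappa^{k-1}$.

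By \eqref{sep}, there is $R>1$, depending only on $\delta$, such that the ring $1/R<|U_k|<R$ lies in the union of $\Gamma_k$ and sheets $k-1$ and $k$. For $k\ge2$ its image lies inside $\zeta^{[m]}(\Gamma_{k-1})$. Cauchy's estimate gives $|d\zeta^{[m]}/dU_k|\le C\kappa^k$ on $\Gamma_k$.

Let $z$ range over a compact subset of $\oC\setminus\Delta_1$. By the distortion theorem, $\zeta^{[m]}(z^{(0)})$ stays away from the curve $\zeta^{[m]}(\Gamma_1)$ and its interior, uniformly in $m$. Therefore
\[
\bigl|\log S_k^{[m]}(\tau;z^{(0)})\bigr|\le C\kappa^k\inf_{c\in\R}\|\log\tau-c\|_{L^1(\omega_k)},\qquad2\le k\le m .
\]
The same bound holds for $S_k$. In view of \eqref{simple}, the product in \eqref{strong1} converges.

Choose $C'$ with $C'\log(1/\kappa)\ge2$. By \eqref{balanced}, for large $|\n|$ Lemma \ref{uniform}(ii) applies to all $k$ with $2\le k\le\min(m,C'\log|\n|)$. For larger $k$ we use Lemma \ref{uniform}(i). Together with \eqref{simple}, this gives for $K\ge2$
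\[
\sum_{K<k\le m}\bigl|\log S_k^{[m]}(\tau_k;z^{(0)})\bigr|\le C\sum_{k\ge K}\kappa^k(1+L_k)+C|\n|\,\kappa^{C'\log|\n|}.
\]
The last term is $O(1/|\n|)$, and the first tends to $0$ as $K\to\infty$. With Step 2, this proves \eqref{strong1}.

Finally, let $n_1=o(|\n|/\log|\n|)$. Then $m(\n)/\log|\n|\to\infty$, and \eqref{balanced} follows from $N_k\ge|\n|-kn_1$. All levels beyond $m(\n)$ now lie in the range where only Lemma \ref{uniform}(i) was used. So the proof is valid, with the same constants, for any choice of $m\ge m(\n)$. Letting $m\to\infty$ for each $\n$ replaces $\zeta^{[m]}$ by $\zeta$.
\end{proof}

The first two steps in the proof of Theorem \ref{relative} also work for a system of $m<\infty$ measures, with $\RS^m$ in place of $\RS$. The growth estimate is then unnecessary. One may take any multi-indices with $n_j\le n_i+1$ for $i<j$, for which \eqref{mu} and \eqref{AH} remain valid, and with $\max_{k\le m}n_k-\min_{k\le m}n_k=o(|\n|)$. The limit is $\prod_{j\le m}S_j^{[m]}(\rho_j)$. In particular, the question raised in \cite{LL3} has an affirmative answer.

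In the proofs of \eqref{ratio1} and of Theorem \ref{relative}, condition \eqref{Lambda} served only to ensure, for each $k$, that $N_k\to\infty$ and that Lemma \ref{reduce} eventually applies. These two results therefore also hold if, for each $k$, $N_k\to\infty$ and eventually $n_{k-1}-n_k\le\varepsilon_kN_k$, where $\varepsilon_k>0$ depends only on $\Delta_{k-1},\Delta_k,\Delta_{k+1}$. When the differences $n_{k-1}-n_k$ are larger, the zeros of $Q_k$ need not fill $\Delta_k$. Theorem \ref{stability} still holds in that case, but we have not determined the limits.

\end{document}
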